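\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Knotted handlebodies from a rotating Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes, Kim and Miller proved that in every genus $g\ge2$ there are handlebodies in $S^4$ which have the same boundary and the same compressing curves, but are not topologically isotopic rel.\ boundary, even in $B^5$. We give a short elementary proof. One handlebody is the product of an interval with a genus--1 Seifert surface for the unknot. The other is swept out by the same surface as it turns once about its boundary. They are distinguished by a sphere that meets a compressing disk in two points.
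\end{abstract}

\maketitle

\section{Introduction}

All submanifolds in this paper are smooth, with corners rounded where necessary. The isotopies we rule out are only required to be topological and locally flat. A handlebody is an orientable 3--dimensional 1--handlebody.

Our purpose is to give a direct proof that a handlebody in $S^4$ is not determined by its boundary and its compressing curves, even up to isotopy in $B^5$.

\begin{definition}
Two genus--$g$ handlebodies with common boundary $F$ are \emph{compressing curve equivalent} if some $g$ disjoint simple closed curves that cut $F$ into a planar surface bound disks in both handlebodies.
\end{definition}

Budney and Gabai constructed knotted 3--balls in $S^4$ and predicted the same behavior in higher genus.

\begin{conjecture}[{\cite[Conjecture 11.3]{BG}}]\label{conj}
In every genus, $S^4$ contains a pair of compressing curve equivalent handlebodies that are not isotopic rel.\ boundary.
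\end{conjecture}

Hughes, Kim and Miller settled the conjecture for $g\ge2$ in the following strong form, which is the theorem we reprove.

\begin{theorem}[\cite{HKM}]\label{main}
There are smooth, compressing curve equivalent, genus--2 handlebodies $H_1,H_2\subset S^4$ with common boundary and the following property. Let $g\ge2$, and form $\widehat H_1,\widehat H_2$ by boundary-summing $H_1$ and $H_2$ with the same $g-2$ smooth solid tori. Then no locally flat isotopy rel.\ boundary carries $\widehat H_1$ to $\widehat H_2$, either in $S^4$ or after their interiors are pushed into $B^5$.
\end{theorem}

The proof in \cite{HKM} rests on Ruberman's theorem \cite{Rub} that the 5-twist spun trefoil is not smoothly doubly slice, together with theorems of Hirose, Satoh, Shaneson, Waldhausen and Wall. Kim, Nahm and Tatsuoka \cite{KNT} later gave explicit examples, infinitely many in each genus $g\ge1$, which completed the proof of Conjecture~\ref{conj}. They build their handlebodies with barbell diffeomorphisms. To distinguish them in $B^5$, they compute $\pi_2$ of complements of closed 3--manifolds in $S^5$ from 5--dimensional handle decompositions.

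Our examples are
\[
H_1=P\times[-1,2]\qquad\text{and}\qquad H_2=\rho(H_1)
\]
in $S^3\times\R\subset S^4$. Here $P$ is a genus--1 Seifert surface for the unknot, and $\rho$ turns $S^3$ once about the unknot as the last coordinate increases. Distinguishing them takes only transversality and the fact that a compact 1--manifold has an even number of endpoints. The same argument gives infinitely many examples for each $g\ge2$ (Remark~\ref{infinite}), but it does not recover the genus--1 case of \cite{KNT}.

The map $\rho$ is the twist from Zeeman's twist-spinning \cite{Zee}. Its use here is analogous to Eisner's construction of non-isotopic Seifert surfaces for composite knots \cite{Eis}. Our obstruction is a bare-hands case of the classical equivariant intersection number. It detects a sphere in $S^4$ that is null-homotopic in the complement of one pushed-in handlebody but not the other. Kernels of inclusion-induced maps are used in a similar way to distinguish slice disks, for instance in \cite{MP}, and spheres dual to compressing disks also play a role in \cite{KNT}.

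\section{Spheres and compressing disks}

We first fix a model for pushing a handlebody into the 5--ball.

\begin{definition}
Let $H\subset S^4=\partial B^5$ be a handlebody. Choose a smooth function $\delta:H\to[0,1/2]$ that vanishes exactly on $\partial H$ and has nonzero derivative there. The \emph{push-in} of $H$ is
\[
H'=\{(1-\delta(v))v\mid v\in H\}.
\]
If $Z$ is either $H$ or a properly embedded disk in $H$, then the \emph{track} of $Z$ is
\[
T(Z)=\{(1-t)v\mid v\in\mathring Z,\ 0\le t<\delta(v)\}\cong \mathring Z\times[0,1).
\]
\end{definition}

The track is a submanifold of $B^5\setminus H'$ that meets $S^4$ transversely in its boundary $\mathring Z$. It is a closed subset of $B^5\setminus H'$, since its remaining limit points in $B^5$ lie on $H'$.

Up to isotopy rel.\ boundary, $H'$ does not depend on $\delta$. An isotopy rel.\ boundary in $S^4$ can be pushed in as well, so it is enough to obstruct isotopies of push-ins. We may take these to be ambient, because a locally flat proper isotopy of a compact manifold is covered by an ambient isotopy \cite[Corollary 1.4]{EK}.

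\begin{lemma}\label{obstruction}
Let $H_1,H_2\subset S^4$ be handlebodies with common boundary $F$. Suppose that there are
\begin{enumerate}
\item a 2--sphere $\Sigma\subset S^4\setminus H_1$,
\item a properly embedded disk $\Delta\subset H_2$ that meets $\Sigma$ transversely in exactly two points $p$ and $q$, and
\item an arc $\alpha\subset\mathring\Delta$ from $p$ to $q$ that meets $H_1$ transversely in exactly one point.
\end{enumerate}
Then $H_1'$ and $H_2'$ are not topologically isotopic rel.\ boundary in $B^5$.
\end{lemma}

\begin{proof}
Suppose that an ambient isotopy of $B^5$ fixes $F$ and takes $H_1'$ to $H_2'$. Put $Y_i=B^5\setminus H_i'$. The isotopy preserves $S^4\setminus F$ and ends with a homeomorphism $Y_1\to Y_2$. Therefore
\begin{equation}\tag{$*$}\label{star}
\text{a loop or sphere in $S^4\setminus F$ is null-homotopic in $Y_1$ if and only if it is so in $Y_2$.}
\end{equation}

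By (i), the radial cone on $\Sigma$ misses $H_1'$. So by \eqref{star}, the inclusion of $\Sigma=\partial B^3$ extends to a map $f:B^3\to Y_2$. We may take $f$ to be smooth and transverse to $T(\Delta)$, with the interior of $B^3$ mapping to the interior of $Y_2$. Then $f^{-1}(T(\Delta))$ is a compact 1--manifold, and by (ii) its boundary is $\{p,q\}$. It therefore contains an arc $c$ from $p$ to $q$.

Let $\beta$ be a path in $\Sigma$ from $p$ to $q$. The path $f(c)$ is homotopic rel.\ endpoints in $Y_2$ to $\alpha$, because $T(\Delta)$ is simply connected. It is also homotopic rel.\ endpoints in $Y_2$ to $\beta$, because $B^3$ is simply connected. Thus the loop $\alpha\beta^{-1}\subset S^4\setminus F$ is null-homotopic in $Y_2$, and by \eqref{star} also in $Y_1$.

A null-homotopic loop in $Y_1$ has even intersection number with the properly embedded hypersurface $T(H_1)$. But by (i) and (iii), $\alpha\beta^{-1}$ crosses $T(H_1)$ exactly once. This is a contradiction.
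\end{proof}

\section{Constructing the handlebodies}\label{construction}

Write the points of $S^3\subset\mathbb C^2$ as
\[
\bigl(x+iy,\ \sqrt{1-x^2-y^2}\,e^{2\pi i\theta}\bigr),\qquad x^2+y^2\le1,\quad\theta\in\R/\Z.
\]
Then $(x,y,\theta)$ are coordinates on the complement of the unknot $U=\{x^2+y^2=1\}$. Adding a constant to $\theta$ is a rotation of $S^3$ that fixes $U$ pointwise, and $D=\{\theta=0\}$ is a disk bounded by $U$.

In the chart $|\theta|<1/2$, consider the round disk
\[
E=\{y=0,\ x^2+\theta^2\le 1/16\}
\]
and its boundary $\gamma$, a circle of radius $1/4$ that meets $D$ twice. Let $N$ be the closed $1/8$--neighborhood of $\gamma$ in these coordinates. Tube $D$ along the upper half of $\gamma$ to obtain
\[
P=(D\setminus\mathring N)\cup(\partial N\cap\{\theta\ge0\}).
\]
This is a genus--1 Seifert surface for $U$. The following properties are immediate from the definition (see Figure~\ref{fig}).
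\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $P$ is disjoint from $\gamma$.
\item\label{P2} The diameter $a=\{x=0,\ \theta=0\}$ of $D$ is a properly embedded arc in $P$.
\item\label{P3} The circle $\{x=y=0\}$ meets $P$ transversely, exactly at $\theta=0$, $1/8$ and $3/8$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\draw[gray,dashed] (-1,.5)--(1,.5);
\draw[gray,dashed] (-1,-.5)--(1,-.5);
\node[right] at (1,.5) {\small $\theta=1/2$};
\node[right] at (1,0) {\small $\theta=0$};
\node[right] at (1,-.5) {\small $\theta=-1/2$};
\draw[very thick] (-1,0)--(-.375,0) arc[start angle=180,end angle=0,radius=.375]--(1,0);
\draw[very thick] (-.125,0) arc[start angle=180,end angle=0,radius=.125]--cycle;
\draw[blue,thick] (0,0) circle[radius=.25];
\draw[red,thick,->] (0,.25)--(0,.5);
\draw[red,thick] (0,-.5)--(0,-.25);
\fill (0,0) circle[radius=.014];
\fill[red] (0,.25) circle[radius=.014];
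\fill[red] (0,-.25) circle[radius=.014];
\node[below] at (0,-.01) {$a$};
\node[above] at (-.7,0) {$P$};
\node[blue] at (.24,-.2) {$\gamma$};
\node[red] at (-.05,.3) {$p$};
\node[red] at (-.05,-.31) {$q$};
\node[red] at (.06,.44) {$\alpha$};
\node[red] at (.06,-.42) {$\alpha$};
\end{tikzpicture}
\caption{The slice $y=0$ of $S^3\setminus U$, with the dashed lines identified. The arc $a$ is perpendicular to the page. In red are the projections to $S^3$ of the points $p,q$ and the arc $\alpha$ of Section~\ref{proof}.}
\label{fig}
\end{figure}

Identify the complement of two poles in $S^4$ with $S^3\times\R$, and call the last coordinate $s$. Choose a smooth function $\chi:\R\to[0,1]$ with $\chi(s)=0$ for $s\le0$, with $\chi(s)=1$ for $s\ge1$, and with $\chi'>0$ on $(0,1)$. The formula
\[
\rho(x,y,\theta,s)=(x,y,\theta+\chi(s),s)
\]
defines a diffeomorphism of $S^4$ that is the identity outside $S^3\times[0,1]$. Set
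\[
H_1=P\times[-1,2],\qquad H_2=\rho(H_1).
\]

\begin{lemma}\label{equivalent}
$H_1$ and $H_2$ are genus--2 handlebodies with the same boundary $F$, and they are compressing curve equivalent.
\end{lemma}

\begin{proof}
The surface $P$ is a disk with two bands, so $H_1$ is a ball with two 1--handles. Its boundary $F$ meets $S^3\times[0,1]$ in $U\times[0,1]$, so $\rho$ fixes $F$ pointwise. Hence $\partial H_2=F$, and $\rho$ takes the cocores of the two 1--handles to disks in $H_2$ with the same boundaries.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $H_1$ and $H_2$ from Section~\ref{construction}. By Lemma~\ref{equivalent}, it remains to verify the hypotheses of Lemma~\ref{obstruction}. We begin with $g=2$. Let
\[
\Sigma=\partial(E\times[-2,3]),\qquad
\Delta=\rho(a\times[-1,2])=\{(0,y,\chi(s),s)\mid |y|\le1,\ -1\le s\le2\}.
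\]
\begin{enumerate}
\item In the region $-1\le s\le2$, the sphere $\Sigma$ is $\gamma\times[-1,2]$. By \ref{P1}, it misses $H_1$.

\item By \ref{P2}, $\Delta$ is a properly embedded disk in $H_2$. It meets $\Sigma$ where $x=y=0$ and $\theta=\chi(s)\equiv\pm1/4$. This gives exactly two points: $p$, where $\chi(s)=1/4$, and $q$, where $\chi(s)=3/4$. At both, the tangent plane of $\Sigma$ is spanned by $\partial_x,\partial_s$ and that of $\Delta$ by $\partial_y,\ \chi'\partial_\theta+\partial_s$. Since $\chi'>0$ there, the intersections are transverse.

\item The arc $\alpha=\{(0,0,\chi(s),s)\mid 1/4\le\chi(s)\le3/4\}$ joins $p$ to $q$ in $\mathring\Delta$. By \ref{P3}, it meets $H_1$ only where $\chi(s)=3/8$, and does so transversely.
\end{enumerate}
Lemma~\ref{obstruction} now proves the theorem for $g=2$.

For $g>2$, write $\widehat H_i=H_i\cup V$, where $V$ consists of the added solid tori and the 1--handles that join them on. The components of $V$ are handlebodies, and $V\cap H_1=V\cap H_2$ is a union $d$ of disjoint disks in $F\cap\partial V$. If $V$ misses $\Sigma$ and $\partial\Delta$, then the same $\Sigma$, $\Delta$ and $\alpha$ satisfy (i)--(iii) for $\widehat H_1$ and $\widehat H_2$; note that $\alpha\subset\mathring H_2$ is automatically disjoint from $V$. We can always arrange this, however $V$ is embedded.

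First, slide $\partial\Delta$ off the disks $d$ by an isotopy of $H_2$ supported in a collar of $F$ that misses $\Sigma\cup\alpha$. Next, let $X=S^4\setminus(H_1\cup H_2)$, an open set containing $V\setminus d$, and choose a graph $G$ such that $V$ is a regular neighborhood of $G\cup d$ in $V$. The sphere $\Sigma$ misses $d$, and by general position a perturbation supported in $X$ makes it miss $G$ as well. Shrink $V$ within itself toward $G\cup d$, keeping a neighborhood of $d$ fixed, until it misses $\Sigma$. This shrinking extends to a compactly supported isotopy of $X$, and the inverse of its final map moves $\Sigma$ off the original $V$. Since $\Sigma$ has not changed near $H_1\cup H_2$, conditions (i)--(iii) persist, and Lemma~\ref{obstruction} applies to $\widehat H_1$ and $\widehat H_2$.
\end{proof}

\begin{remark}\label{infinite}
Counting with signs shows that the handlebodies $\rho^k(H_1)$, $k\in\Z$, have pairwise non-isotopic push-ins. After applying a power of $\rho$, extended radially over $B^5$, it suffices to compare $H_1$ with $\rho^k(H_1)$ for $k\ge1$.

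The disk $\Delta=\rho^k(a\times[-1,2])$ meets $\Sigma$ transversely in $2k$ points. They lie on $\{x=y=0\}$, where $k\chi(s)$ equals $j+1/4$ or $j+3/4$ for an integer $0\le j<k$. Let $p$ be the point with $k\chi(s)=1/4$. In the proof of Lemma~\ref{obstruction}, an arc of $f^{-1}(T(\Delta))$ now joins $p$ to some other intersection point $q$. Let $\alpha$ run from $p$ to $q$ in $\Delta\cap\{x=y=0\}$. For a suitable orientation of $P$, the three crossings in \ref{P3} have signs $+,-,+$. So the algebraic intersection number of $\alpha$ with $H_1$ is $j$ if $q$ lies at $j+1/4$, and $j+1$ if $q$ lies at $j+3/4$. This is nonzero because $q\ne p$, so again $\alpha\beta^{-1}$ cannot be null-homotopic in $Y_1$.

Boundary sums are handled exactly as above, which gives infinitely many examples in every genus $g\ge2$.
\end{remark}

\end{document}
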